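# The sharp lifespan for the Cauchy transport equation with unbounded data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar transport equation whose velocity is the Cauchy transform of the unknown was recently shown to be well posed for bounded, compactly supported data. We remove both hypotheses and find the exact threshold. For integrable data we prove existence, uniqueness and continuous dependence up to the time $T_*=\liminf_{p\to\infty}\log p/\|\omega_0\|_{L^p}$. Uniqueness holds in a class containing $L^\infty_t(L^1\cap\mathrm{BMO})$. The time $T_*$ is optimal, including the constant: there are real data that blow up exactly at $T_*$, and complex data for which uniqueness fails immediately after $T_*$.

## 1. Introduction

Identify $\mathbb R^2=\mathbb C$ and consider
$$
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=K*\omega,\qquad K(z)=\frac1{2\pi z},\qquad \omega(0)=\omega_0. \tag{1}
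$$
As in [1], a *weak solution* on $[0,T]$ satisfies
$$
\int_0^T\!\!\int\omega\,(\partial_t\varphi+v\cdot\nabla\varphi+\varphi\operatorname{div}v)+\int\omega_0\,\varphi(0)=0\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\mathbb C).
$$
We allow complex-valued $\omega$. This covers the kernels $K_\theta=e^{i\theta}K$ of [1], upon replacing $\omega$ by $e^{i\theta}\omega$. Our real examples also transfer to $K_\theta$: if $\omega$ solves (1), then $\omega(t,e^{-i\theta/2}z)$ solves the problem with kernel $K_\theta$.

### Previous results

Cantero [3] treated Hölder data, and Cantero, Mateu, Orobitg and Verdera [4] treated regular patches. Clop and Sengupta [2] proved existence for bounded, compactly supported real data. The best result I know for rough data is due to Cantero, Clop, Faraco, Horas, Mateu, Orobitg and Sengupta [1]:

> For real, bounded, compactly supported $\omega_0$ and every $T>0$, there is exactly one weak solution in $L^\infty(0,T;L^1\cap L^\infty)$.

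For the Euler equation, Yudovich [5] allowed unbounded data with $\|\omega_0\|_p\lesssim\Theta(p)$ and $\int^\infty dp/(p\Theta(p))=\infty$. That theory and its recent extension to other active scalars [6] use incompressibility. In (1) the divergence is unbounded and the $L^p$ norms are not conserved.

### New results

Define
$$
\|f\|_Y=\sup_{1\le p<\infty}\frac{\|f\|_p}{\log(ep)},\qquad 
\|f\|_Z=\sup_{1\le p<\infty}\frac{\|f\|_p}{p\log(ep)},\qquad 
T_*(f)=\liminf_{p\to\infty}\frac{\log p}{\|f\|_p}.
$$
Then $L^1\cap L^\infty\subset Y\subset Z$ and $L^1\cap\mathrm{BMO}\subset Z$. An integrable $f$ lies in $Y$ exactly when $T_*(f)>0$. A singularity $\gamma\log\log(1/|z|)$ has $T_*=1/\gamma$. We also set
$$
\Phi(s)=\exp(e^s)-e,\qquad I_a(f)=\int\Phi(a|f|).
$$
The notation $L^\infty(0,T;Y)$ refers to jointly measurable functions with essentially bounded $Y$ norm, and likewise for $Z$.

**Theorem 1 (well-posedness).** *Let $\omega_0\in Y$ and $T_*=T_*(\omega_0)\in(0,\infty]$.*

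*(a) There is a weak solution on $[0,T_*)$ that belongs to $L^\infty(0,T;Y)\cap C([0,T];L^2)$ for every $T<T_*$. Its velocity has a unique flow of homeomorphisms $X_t$, and $\omega(t)=\omega_0\circ X_t^{-1}$.*

*(b) For $T<T_*$, it is the only weak solution in $L^\infty(0,T;Z)$.*

*(c) For each $\kappa>1$ there is $C_\kappa$, depending only on $\kappa$, such that whenever $I_a(\omega_0)<\infty$,*
$$
I_{a-\kappa t}(\omega(t))\le\Big(\frac a{a-\kappa t}\Big)^{C_\kappa}I_a(\omega_0),\qquad 0\le t<a/\kappa. \tag{2}
$$

*(d) If $\omega_0^n\to\omega_0$ in $L^2_{\rm loc}$ and $\sup_nI_a(\omega_0^n)<\infty$, then the solutions converge in $C([0,T];L^2_{\rm loc})$ for every $T<a$.*

In particular, (1) is globally well posed for integrable data with $\|\omega_0\|_p=o(\log p)$. This includes all of $L^1\cap L^\infty$, and hence the main theorem of [1]. Even for the data of [1], part (b) enlarges the uniqueness class.

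Let $\mathbb D$ be the unit disc.

**Theorem 2 (sharpness for real data).**

*(a) For every $T\in(0,\infty)$ there is a real $\omega_0\in Y$ with $T_*(\omega_0)=T$ and $\limsup_{t\uparrow T}\|\omega(t)\|_p=\infty$ for every $1\le p<\infty$.*

*(b) Let $b>0$, and let $\Lambda\ge1$ be any function with $\Lambda(p)\to\infty$. There are bounded real data $g_n$ supported in $\overline{\mathbb D}$ whose solutions $\omega_n$ satisfy*
$$
\sup_{p\ge1}\frac{\|g_n\|_p}{\Lambda(p)\log(ep)}\to0,\qquad\|\omega_n(b)\|_{L^1(\mathbb D)}\to\infty .
$$

So (1) has norm inflation at arbitrarily small times in every Yudovich space with $\Theta(p)/\log p\to\infty$. This includes $\Theta(p)\sim\log p\log\log p$, where the Euler equation is globally well posed.

**Theorem 3 (non-uniqueness after $T_*$).** *For every $T\in[0,\infty)$ there is a complex-valued $\omega_0\in Z$, supported in $\overline{\mathbb D}$ and with $T_*(\omega_0)=T$, that has infinitely many weak solutions in $L^\infty(0,\infty;Z)$. They coincide for $t\le T$ and are pairwise different at every $t>T$.*

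The datum in Theorem 2(a) is not compactly supported, and I do not prove Theorem 3 for real data.

### Sources of the method

The idea of comparing two flows through an anticonformal derivative comes from [1]. The estimate there requires uniformly quasiconformal flows. We instead use an exact identity for the Beltrami coefficient of the relative flow, which tolerates unbounded distortion. The optimization over $p$ is Yudovich's.

The sharp constant in (2) rests on an inequality of Astala, Iwaniec, Prause and Saksman [9]. Theorem 2 uses a time-dependent version of Faraco's staircase laminates [10]. The linear theory in Section 2 is close to [7, 8]; we prove the form we need.

## 2. Preliminaries

Let $S$ be the Beurling transform. It is an isometry of $L^2$, and $\|S\|_{L^p\to L^p}\le Cp$ for $p\ge2$. For $w\in L^{3/2}\cap L^3$, the field $v=K*w$ is the only continuous solution of $2\bar\partial v=w$ that vanishes at infinity. It satisfies
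$$
2\partial v=Sw,\qquad \operatorname{div}v=\operatorname{Re}Sw,\qquad\|v\|_\infty\le C(\|w\|_{3/2}+\|w\|_3).
$$

### The space $Y$

For $s\ge0$ we have $\Phi(s)\ge\max(s,s^2)$ and $\Phi'(s)\ge e^s\Phi(s)$. It follows that $s^p\le(\log(ep))^{p-1}\Phi(s)$ for $p\ge1$. Indeed, this is clear for $s\le\log(ep)$, and beyond that point $s^p/\Phi(s)$ decreases. Hence
$$
a\|f\|_p\le I_a(f)^{1/p}\log(ep). \tag{3}
$$
In the other direction, Chebyshev's inequality with $p=e^{\lambda/e-1}$ gives
$$
\|f\|_Y\le1\ \Longrightarrow\ |\{|f|>\lambda\}|\le\exp(-e^{\lambda/e-1})\quad\text{for }\lambda\ge e. \tag{4}
$$
Applying (3) with $a=1/(2B)$, we get
$$
\|f\|_1\le B\ \text{ and }\ |\{|f|>\lambda\}|\le\exp(-e^{\lambda/B})\text{ for }\lambda\ge B\ \Longrightarrow\ \|f\|_Y\le C(B). \tag{5}
$$
Finally, for $f\in L^1$,
$$
T_*(f)=\sup\{a\ge0:I_a(f)<\infty\}. \tag{6}
$$
The inequality $\ge$ follows from (3). For the converse let $a<c<b<T_*(f)$. Chebyshev's inequality with $p=e^{c\lambda}$ gives $|\{|f|>\lambda\}|\le(c/b)^{e^{c\lambda}}$ for large $\lambda$, so $I_a(f)<\infty$.

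### Linear transport

**Lemma 4.** *Let $w,u\in L^\infty(0,T;Z)$ and $v=K*w$. Suppose $u$ is a weak solution of $\partial_tu+v\cdot\nabla u=0$ with datum $u_0\in Z$. Then $u$ has a representative in $C([0,T];L^2)$ with $u(0)=u_0$. For $\lambda>0$, the function $m_\lambda(t)=|\{|u(t)|>\lambda\}|$ is Lipschitz, and*
$$
m_\lambda'(t)=\int_{\{|u(t)|>\lambda\}}\operatorname{div}v\quad\text{for a.e. }t. \tag{7}
$$

*Proof.* The equation provides a representative that is weakly continuous in $L^2$, with $u(0)=u_0$. Since $u,Dv\in L^\infty_tL^4$, the commutator lemma [11, Lemma II.1] shows that the spatial mollifications of $u$ solve the equation with errors tending to zero in $L^1_tL^2_{\rm loc}$. That lemma needs no bound on the divergence.

Let $\beta\in C^1(\mathbb C)$ satisfy $\beta(0)=0$ and $|\nabla\beta(\zeta)|\le C|\zeta|$. Apply the chain rule, pass to the limit, and remove the spatial cutoff using $v\in L^\infty$. For every $t$ this gives
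$$
\int\beta(u(t))=\int\beta(u_0)+\int_0^t\!\!\int\beta(u)\operatorname{div}v .
$$
The choice $\beta=|\zeta|^2$ shows that the $L^2$ norm is continuous, which gives strong continuity. Letting $0\le\beta\uparrow\chi_{\{|\zeta|>\lambda\}}$ gives (7). ∎

Let $\mathcal W(M,T)$ be the set of measurable $w$ with $\|w(t)\|_Y\le M$ on $[0,T]$. For such $w$, the field $v=K*w$ is bounded by $CM$, and
$$
\|Dv(t)\|_p\le CMp\log(ep),\qquad p\ge2. \tag{8}
$$
Morrey's inequality with $p=\log(1/r)$ gives $v$ the Osgood modulus $CMr\log\frac1r\log\log\frac1r$ for small $r$. So there is a unique flow of homeomorphisms $X_{s,t}$, taking positions at time $s$ to positions at time $t$, for all $s,t\in[0,T]$.

We call this the *flow of $w$* and write $X_t=X_{0,t}$. Its displacement and its modulus of continuity in $(s,t,z)$ are bounded in terms of $M,T$.

**Lemma 5.** *For $w\in\mathcal W(M,T)$ the following hold, with constants depending only on $M,T$.*

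*(a) $|X_{s,t}(E)|\le2|E|+C$. Also, there is $A\ge1$ such that $|E|<\exp(-e^{A\lambda})$ and $\lambda\ge1$ imply $|X_{s,t}(E)|\le\exp(-e^\lambda)$. In particular, null sets are preserved.*

*(b) $\|f\circ X_{s,t}\|_Y\le C\|f\|_Y$.*

*(c) If $f$ stays bounded in $Y$ and $\|f\|_2\to0$, then $\|f\circ X_{s,t}\|_2\to0$, uniformly in $w,s,t$.*

*(d) The flows $X^n$ of any sequence in $\mathcal W(M,T)$ have a subsequence converging locally uniformly to a family of homeomorphisms $X_{s,t}$ that satisfies (a)–(c). Along it, if $f_n\to f$ in $L^2$ and $f_n$ is bounded in $Y$, then $f_n\circ X^n_{s,t}\to f\circ X_{s,t}$ in $L^2$, uniformly in $s,t$. The limit is $L^2$-continuous in $(s,t)$. The same holds with $L^2_{\rm loc}$ in place of $L^2$.*

*(e) For $u_0\in Y$, the function $u_0\circ X_t^{-1}$ is the unique weak solution in $L^\infty(0,T;Z)$ of $\partial_tu+v\cdot\nabla u=0$ with datum $u_0$.*

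*Proof.* (a) First replace $w$ by a spatial mollification, which lies in the same class. Then $m(t)=|X_{s,t}(E)|$ satisfies $m'=\int_{X_{s,t}(E)}\operatorname{div}v$. By (8),
$$
|m'|\le CMp\log(ep)\,m^{1-1/p},\qquad p\ge2. \tag{9}
$$
The choice $p=2$ gives the first claim. While $\ell=\log\log(1/m)\ge1$, the choice $p=e^\ell$ gives $|\ell'|\le CM\ell$. This proves the second claim with $A=e^{CMT}$.

Both claims survive locally uniform convergence of the maps and their inverses. For open $U$ we have $X(U)\subset\liminf X^n(U)$, so Fatou's lemma applies, and outer regularity handles general sets. The mollified flows converge in this way, by Arzelà–Ascoli and uniqueness of trajectories.

(b) Apply (a) to the level sets of $f$, and use (4) and (5).

(c) For $g=f\circ X_{s,t}$ and $\eta>0$,
$$
\|g\|_2^2\le\eta\|g\|_1+\|g\|_4^2\,|\{|g|>\eta\}|^{1/2}.
$$
The norms on the right are bounded by (b), and the measure tends to zero by (a).

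(d) Arzelà–Ascoli gives the subsequence, and $X_{t,s}$ is the inverse of $X_{s,t}$. As shown above, (a) passes to the limit, and it implies (b) and (c). The convergence and continuity are clear when $f_n=f\in C_c$. In general, approximate $f$ in $L^2$ by cutting off and mollifying, and control the errors with (c). The local version follows by a cutoff, because displacements are bounded.

(e) The formula gives a weak solution for the mollified fields, and (d) lets us pass to the limit. For the difference of two solutions, each $m_\lambda$ satisfies (9) by Lemma 4, and $m_\lambda(0)=0$. The bound $|\ell'|\le CM\ell$ then forces $m_\lambda\equiv0$. ∎

## 3. Comparison of flows and uniqueness

The next proposition does not assume that $w_1,w_2$ solve (1). We will use this freedom in Section 5.

**Proposition 6.** *For each $M$ there is $\tau(M)>0$, and for all $M,T,\varepsilon>0$ there is $\delta>0$, with the following property. Let $w_1,w_2\in\mathcal W(M,T)$ have flows $X^1,X^2$. Assume that either (i) $T\le\tau(M)$, or (ii) $|w_1|,|w_2|\le M$. If*
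$$
\int_0^T\|w_1(t)\circ X_t^1-w_2(t)\circ X_t^2\|_2\,dt<\delta, \tag{10}
$$
*then for all $t\le T$ and all sets $E$ of finite measure,*
$$
\|X_t^1-X_t^2\|_\infty\le\varepsilon,\qquad|X_t^2(E)|^{1/2}\ge|X_t^1(E)|^{1/2}-\varepsilon .
$$

*Proof.* By Lemma 5(d) and dominated convergence, (10) persists under sufficiently fine spatial mollification of $w_1,w_2$. The conclusions pass to the limit by the same lemma. So we may assume that $v_j=K*w_j$ is smooth in space with bounded derivatives. All constants below depend only on $M,T$.

Set
$$
F=X_t^2\circ(X_t^1)^{-1},\qquad P=\partial F=1+h,\qquad R=\bar\partial F,\qquad\nu=R/P .
$$
Then $F$ is an orientation-preserving bi-Lipschitz diffeomorphism, so $\sup|\nu|<1$. The flow equations show that $DF-\mathrm{Id}\in L^2$ and that $F(z)-z\to0$ at infinity. Put
$$
\mathcal E=\int|\nu|^2,\qquad Q=\int\frac{|\nu|^2}{1-|\nu|^2},\qquad H^2=\int(1-|\nu|^2)|h|^2 .
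$$

**Step 1: an identity for $\nu$.** Let $D_t=\partial_t+v_1\cdot\nabla$. The chain rule gives
$$
D_tDF=(Dv_2\circ F)\,DF-DF\,Dv_1 .
$$
With $\alpha_1=\partial v_1$, $\alpha_2=\partial v_2\circ F$ and $\tilde w=w_2\circ F$, this reads
$$
D_tP=(\alpha_2-\alpha_1)P+\tfrac12(\tilde w\bar R-\bar w_1R),\qquad
D_tR=(\alpha_2-\bar\alpha_1)R+\tfrac12(\tilde w\bar P-w_1P).
$$
Therefore
$$
D_t\nu=(\alpha_1-\bar\alpha_1)\nu+\tfrac12(1-|\nu|^2)\,\tilde w\,\frac{\bar P}P-\tfrac12(w_1-\bar w_1\nu^2).
$$
The coefficient $\alpha_1-\bar\alpha_1$ is purely imaginary, so the singular integrals drop out of the equation for the modulus:
$$
D_t|\nu|^2=(1-|\nu|^2)\operatorname{Re}\Big[\bar\nu\Big(\tilde w\,\frac{\bar P}P-w_1\Big)\Big]. \tag{11}
$$
We have $|\bar P/P-1|=2|\sin\arg P|\le2|h|$. Writing $\rho(t)=\|\tilde w-w_1\|_2$ and integrating (11), we get
$$
\mathcal E'\le\int|\nu|^2|\operatorname{div}v_1|+\rho\,\mathcal E^{1/2}+2\|\nu w_1\|_2\,H. \tag{12}
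$$

**Step 2: a degenerate elliptic estimate.** Plancherel's theorem gives $\int|h|^2=\int|R|^2=\int|\nu|^2|1+h|^2$. Hence
$$
H^2=\int|\nu|^2(1+2\operatorname{Re}h)\le Q+2\|\nu h\|_1\le Q+2Q^{1/2}H .
$$
It follows that
$$
H\le3Q^{1/2},\qquad\|\nu h\|_1\le3Q. \tag{13}
$$

**Step 3: distortion.** Let $d=\log\frac{1+|\nu|}{1-|\nu|}$. By (11), $|D_td|\le|w_1|+|\tilde w|$; compare [2]. Thus
$$
d(t)\circ X_t^1\le\int_0^t\big(|w_1(s)|\circ X_s^1+|w_2(s)|\circ X_s^2\big)\,ds .
$$
Lemma 5(b) gives $\|d(t)\|_Y\le C(M,T)\,t$. In particular $\|\nu\|_1\le\|d\|_1\le C$. Choose $\tau(M)\le1$ with $C(M,1)\tau(M)\le1/e$.

In case (i), (4) gives $|\{e^d>\sigma\}|\le e^{-\sigma/e}$ for $\sigma\ge e$. Since $(1-|\nu|^2)^{-1}\le e^d$,
$$
Q\le\sigma\mathcal E+\int(e^d-\sigma)_+\le\sigma\mathcal E+e^{1-\sigma/e}.
$$
Taking $\sigma=eL$, we obtain
$$
L\ge3\ \text{ and }\ \mathcal E\le e^{-L}\quad\Longrightarrow\quad Q\le CLe^{-L}. \tag{14}
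$$
In case (ii) we have $d\le2MT$, so (14) holds as well.

**Step 4: Osgood's argument.** Put
$$
y(t)=\mathcal E(t)+\delta+\int_t^T\rho,\qquad L=\log(1/y).
$$
We have $\mathcal E(0)=0$, and $\rho\le C$ by Lemma 5(b). By (10) and Lemma 5(c), $\rho\to0$ in measure on $[0,T]$ as $\delta\to0$. So $y(0)\to0$, uniformly over all admissible pairs.

While $L\ge3$, Hölder's inequality, (8) and $|\nu|\le1$ give
$$
\int|\nu|^2|\operatorname{div}v_1|\le\|\operatorname{div}v_1\|_L\,y^{1-1/L}\le CyL\log L,
$$
$$
\|\nu w_1\|_2^2\le\|w_1\|_{2L}^2\,y^{1-1/L}\le Cy\log^2L .
$$
Also $H^2\le CyL$, by (13) and (14). So (12) yields $y'\le CyL\log L$, that is, $(\log L)'\ge-C\log L$. For small $\delta$, a continuity argument gives $\log L(t)\ge e^{-CT}\log L(0)$ on all of $[0,T]$. Consequently $\mathcal E,Q,H\to0$ uniformly as $\delta\to0$.

**Step 5: conclusion.** The Jacobian of $F$ is $(1-|\nu|^2)|1+h|^2$. For $G=X_t^1(E)$, the triangle inequality in $L^2(G)$ gives
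$$
|F(G)|^{1/2}\ge|G|^{1/2}-\mathcal E^{1/2}-H .
$$
This proves the area estimate.

Next, $F-\mathrm{id}=2K*(\nu+\nu h)$. For every disc $D$ of radius one,
$$
\int_D|F-\mathrm{id}|\le C\big(\|\nu\|_{3/2}+\|\nu\|_3+\|\nu h\|_1\big).
$$
The right side tends to zero by (13) and interpolation, because $\|\nu\|_1\le C$ and $|\nu|\le1$. The modulus of continuity of $F$ depends only on $M,T$, so $\|F-\mathrm{id}\|_\infty\to0$ as well. ∎

A solution in $L^\infty_tZ$ need not a priori have an Osgood velocity. The next lemma deals with this.

**Lemma 7.** *If $\omega\in L^\infty(0,T;Z)$ solves (1) and $\omega_0\in Y$, then $\omega\in L^\infty(0,t_1;Y)$ for some $t_1>0$.*

*Proof.* Let $\lambda\ge1$, $E=\{|\omega(t)|>\lambda\}$, $m=|E|$ and $p\ge2$. With constants depending only on the $Z$ bound,
$$
\int_E|S(\omega\chi_E)|\le m^{1/2}\|\omega\chi_E\|_2\le m^{1-1/p}\|\omega\|_p\le Cp\log(ep)\,m^{1-1/p},
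$$
$$
\int_E|S(\omega\chi_{E^c})|\le Cp\,\|\omega\chi_{E^c}\|_p\,m^{1-1/p}\le Cp\lambda\,m^{1-1/p}.
$$
By (7), $|m'|\le Cp\,(\lambda+\log(ep))\,m^{1-1/p}$.

By (4) there is $c>0$ with $m(0)<\exp(-e^{2c\lambda})$ for all large $\lambda$. Let $\ell=\log\log\frac1{m+\eta}$, where $\eta>0$ is chosen so that $\ell(0)=2c\lambda$. While $\ell\ge1$, the choice $p=e^\ell$ gives $|\ell'|\le C(\lambda+\ell)$. Hence
$$
\lambda+\ell(t)\ge e^{-Ct}(1+2c)\lambda\ge(1+c)\lambda
$$
on an interval $[0,t_1]$ that does not depend on $\lambda$. On that interval $m\le\exp(-e^{c\lambda})$ for all large $\lambda$, and (5) applies. ∎

**Corollary 8.** *If $\omega\in L^\infty(0,T;Y)$ and $\tilde\omega\in L^\infty(0,T;Z)$ solve (1) with the same datum, then they coincide.*

*Proof.* Both are continuous in $L^2$. Let $[0,t_0]$ be the largest initial interval on which they agree, and suppose $t_0<T$. Restart at $t_0$, where the common value lies in $Y$.

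By Lemma 7, both solutions belong to some $\mathcal W(M,t_1)$, and we may take $t_1\le\tau(M)$. By Lemma 5(e), each is constant along its own flow, so the left side of (10) vanishes. By Proposition 6 the flows agree on $[t_0,t_0+t_1]$. Then so do the solutions, a contradiction. ∎

## 4. The sharp a priori estimate and existence

We use the following theorem of Astala, Iwaniec, Prause and Saksman [9, Corollary 1.8 of the arXiv version]. *If $\mu$ is measurable and $|\mu|\le\chi_{\mathbb D}$, then*
$$
\int_{\mathbb D}(1-|\mu|)\,e^{|\mu|}\,e^{\operatorname{Re}S\mu}\le\pi. \tag{15}
$$
We first remove the support condition. Let $\psi(x)=e^x-1-x\ge0$.

**Lemma 9.** *If $\mu\in L^2$ and $|\mu|\le k<1$, then $\displaystyle\int\psi(\operatorname{Re}S\mu)\le\frac2{1-k^2}\|\mu\|_2^2$.*

*Proof.* First let $\mu$ be supported in a disc $D$. Put $g=\operatorname{Re}S\mu$ and $c=(1-|\mu|)e^{|\mu|}$, so that $1-|\mu|^2\le c\le1$. Since $S\chi_D=0$ on $D$, we have $\int_DS\mu=\int\mu\,S\chi_D=0$. The rescaled inequality (15) therefore reads $\int_Dce^g\le\int_D(1+g)$. Hence
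$$
(1-k^2)\int_D\psi(g)\le\int_Dc\,\psi(g)\le\int_D(1-c)(1+g)\le\int|\mu|^2(1+|g|)\le2\|\mu\|_2^2 .
$$
In general, apply this to $\mu\chi_D$, let $D\uparrow\mathbb C$, and use Fatou's lemma along a subsequence. ∎

**Lemma 10.** *For $\kappa>1$ and $f\in L^1\cap L^\infty$,*
$$
\int\Phi(|f|)\operatorname{Re}Sf\le\kappa\int|f|\,\Phi'(|f|)+C_\kappa\int\Phi(|f|).
$$

*Proof.* Write $s=|f|$ and $I=\int\Phi(s)$, and fix $\kappa'\in(1,\kappa)$. For $n\ge1$ let $E_n=\{n-1<s\le n\}$. Split $f=f_n+f^n$ with $|f_n|=\min(s,n)$ and $|f^n|=(s-n)_+$. We use the $n$-th splitting on $E_n$.

*The bounded parts.* Young's inequality gives $xy\le\psi(x)+y\log(1+y)$ for $x\in\mathbb R$ and $y\ge0$. Take $x=\operatorname{Re}Sf_n/(\kappa'n)$ and $y=n\Phi(s)$. Lemma 9 yields
$$
\int_{E_n}\Phi(s)\operatorname{Re}Sf_n\le\frac{C_\kappa}{n^2}\|f\|_2^2+\int_{E_n}\kappa'n\,\Phi(s)\log(1+n\Phi(s)).
$$
On $E_n$,
$$
\kappa'n\log(1+n\Phi(s))\le\kappa'(s+1)\big(e^s+\log(s+1)\big)\le\kappa se^s+C_\kappa .
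$$
Since $\|f\|_2^2\le I$ and $e^s\Phi\le\Phi'$, these contributions sum to at most $\kappa\int s\Phi'(s)+C_\kappa I$.

*The tails.* By the $L^2$ isometry and two applications of Cauchy–Schwarz,
$$
\sum_n\int_{E_n}\Phi(s)|Sf^n|\le\sum_n\Big(\int_{E_n}\Phi(s)\Big)^{1/2}\Phi(n)^{1/2}\|f^n\|_2\le I^{1/2}\Big(\int\sum_n\Phi(n)(s-n)_+^2\Big)^{1/2}.
$$
Since $\Phi'\ge\Phi$, we have $\Phi(n)\le e^{n-s}\Phi(s)$ for $n\le s$. So the inner sum is at most $C\Phi(s)$, and the tails contribute at most $CI$. ∎

**Lemma 11.** *Let $w_n\in\mathcal W(M,T)$ have flows $X^n$. Let $f_n\to\omega_0$ in $L^2_{\rm loc}$, with $f_n$ bounded in $Y$, and put $u_n(t)=f_n\circ(X_t^n)^{-1}$. Suppose that $w_n(t)=u_n(s_n(t))$, where $s_n(t)\to t$. Then a subsequence of $u_n$ converges in $C([0,T];L^2_{\rm loc})$ to a weak solution $\omega\in L^\infty(0,T;Y)$ of (1).*

*Proof.* Lemma 5(b) and (d) give a limit $\omega\in L^\infty(0,T;Y)$ that is continuous in time. So $w_n(t)\to\omega(t)$ in $L^2_{\rm loc}$, and hence weakly in every $L^p$ with $1<p<\infty$. Consequently $K*w_n\to K*\omega$ pointwise and boundedly, and $Sw_n(t)\rightharpoonup S\omega(t)$ in $L^2$. Together with the strong local convergence of $u_n$, this lets us pass to the limit in the weak formulation provided by Lemma 5(e). ∎

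### Proof of Theorem 1

*Bounded data.* Let $\omega_0\in L^1\cap L^\infty$. Successively on time intervals of length $1/n$, define $u_n(t)=\omega_0\circ(X_t^n)^{-1}$, where $X^n$ is the flow of $w_n(t)=u_n(\lfloor nt\rfloor/n)$. Then $\|u_n(t)\|_\infty=\|\omega_0\|_\infty$. Integrating (7) in $\lambda$ gives
$$
\frac d{dt}\|u_n\|_1\le\|u_n\|_2\|w_n\|_2\le\|\omega_0\|_\infty\max_{s\le t}\|u_n(s)\|_1 .
$$
Gronwall's inequality and Lemma 11 produce a solution on every $[0,T]$, with
$$
\|\omega(t)\|_\infty\le\|\omega_0\|_\infty,\qquad\|\omega(t)\|_1\le e^{t\|\omega_0\|_\infty}\|\omega_0\|_1. \tag{16}
$$

Put $a(t)=a-\kappa t$ and $f=a(t)\omega(t)$. By (7), the layer-cake formula and Lemma 10,
$$
\frac d{dt}\int\Phi(|f|)=\frac1{a(t)}\Big(\int\Phi(|f|)\operatorname{Re}Sf-\kappa\int|f|\Phi'(|f|)\Big)\le\frac{C_\kappa}{a(t)}\int\Phi(|f|).
$$
This proves (2) for bounded data.

*General data.* Let $T<T_*$. Take any $a$ and $\kappa>1$ with $I_a(\omega_0)<\infty$ and $\kappa T<a$; such a pair exists by (6). By (2) and (3), the solutions with data $\omega_0\chi_{\{|\omega_0|\le n\}}$ lie in a fixed class $\mathcal W(M,T)$. Lemma 11 gives a solution with datum $\omega_0$, and Fatou's lemma gives (2) on $[0,T]$.

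Corollary 8 proves (b), and shows that these solutions agree for different choices of $T,a,\kappa$. This gives (c), and, with Lemmas 4 and 5(e), also (a).

In (d), estimates (2) and (3) again give a uniform $Y$ bound on $[0,T]$. By Lemma 11 and uniqueness, every subsequence has a further subsequence converging to $\omega$. ∎

## 5. Blow-up for real data

Estimate (2) controls the solution in terms of $I_a(\omega_0)$ at every time before $a$. We show that there is no such control at any time after $a$.

**Proposition 12.** *Let $0<a<b$ and $\varepsilon>0$. There is a bounded real $g$, supported in $\overline{\mathbb D}$, such that $I_a(g)\le\varepsilon$ and the solution with datum $g$ satisfies $\|\omega(b)\|_{L^1(\mathbb D)}\ge1/\varepsilon$.*

*Proof.* Write $[x,y]$ for the real matrix $\operatorname{diag}(x,y)$. For $j\ge0$ put
$$
\lambda_j=\frac{\log(j+4)}a,\qquad k_j=e^{b\lambda_j}=(j+4)^{b/a}.
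$$
Since $b>a$, we have $k_j\ge4$ and $\sum1/k_j<\infty$.

**Step 1: a finite tree of matrices.** Fix $n$. Starting from the root $[1,1]$, perform for $j=0,\dots,n-1$ the splittings
$$
2^j[1,1]=\alpha_j\,2^j[1/k_j,1]+(1-\alpha_j)\,2^j[2,1],\qquad\alpha_j=\frac1{2-1/k_j},
$$
$$
2^j[2,1]=\beta_j\,2^j[2,2/k_j]+(1-\beta_j)\,2^{j+1}[1,1],\qquad\beta_j=\frac1{2-2/k_j}.
$$
Finish with
$$
2^n[1,1]=\frac{k_n}{k_n+1}\,2^n[1/k_n,1]+\frac1{k_n+1}\,2^n[k_n,1].
$$
Each splitting is a convex combination that changes only one entry. At each level $j\le n$ there are two leaves $N=[x,y]$. They satisfy $x/y=e^{bc_N}$ with $c_N=\pm\lambda_j$.

The *weight* of a node is the product of the coefficients on the path leading to it. Since $\alpha_j,\beta_j\in(\frac12,1)$, the weight $q_j$ of $2^j[1,1]$ satisfies
$$
1\ge4^jq_j=\prod_{i<j}\Big(1-\frac{\alpha_i}{k_i}\Big)\Big(1-\frac{2\beta_i}{k_i}\Big)\ge c_0, \tag{17}
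$$
where $c_0>0$ depends only on $b/a$.

**Step 2: time dependence.** We define ratios $r_N(t)>0$ for $t\in[0,b]$, starting from the leaves. For a leaf let $r_N=e^{tc_N}$. If $N$ splits into $N',N''$ with coefficients $\vartheta,1-\vartheta$, set
$$
r_N=\vartheta r_{N'}+(1-\vartheta)r_{N''}\qquad\text{or}\qquad\frac1{r_N}=\frac\vartheta{r_{N'}}+\frac{1-\vartheta}{r_{N''}},
$$
according as the first or the second entry is split.

Next we define matrices $A_N(t)$, starting from the root. At the root let $A_N=[1+\sigma,1-\sigma]$, where $\sigma=(r_N-1)/(r_N+1)$. If $A_N=[x,y]$, a child $N'$ receives $[r_{N'}y,\,y]$ when the first entry is split, and $[x,\,x/r_{N'}]$ when the second is.

These matrices are positive, diagonal and smooth in $t$. The ratio of the entries of $A_N$ is $r_N$, and
$$
A_N=\vartheta A_{N'}+(1-\vartheta)A_{N''},\qquad A_N(0)=\mathrm{Id},\qquad A_N(b)=N .
$$

**Step 3: realization by homeomorphisms.** Start with
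$$
X_t(z)=z+\sigma(t)\bar z\quad(|z|\le1),\qquad X_t(z)=z+\sigma(t)/z\quad(|z|>1).
$$
This map is bi-Lipschitz and conformal outside $\overline{\mathbb D}$. Its differential on $U_{\rm root}=\mathbb D$ is the root matrix.

Suppose inductively that $DX_t=A_N(t)$ on an open set $U_N$, and that $N$ splits in entry $i$ with coefficients $\vartheta,1-\vartheta$. Let $\zeta$ be the continuous 1-periodic function with $\zeta(0)=0$, slope $1-\vartheta$ on $(0,\vartheta)$, and slope $-\vartheta$ on $(\vartheta,1)$. For a small $\eta_N>0$ and $z=(x_1,x_2)$, put
$$
\phi(z)=\min\big\{\eta_N\,\zeta(x_i/\eta_N),\ \vartheta(1-\vartheta)\operatorname{dist}(z,U_N^c)\big\},\qquad\gamma(t)=(A_{N'}-A_{N''})_{ii}.
$$
The function $\phi$ is 1-Lipschitz, vanishes off $U_N$, and satisfies $-\vartheta\le\partial_i\phi\le1-\vartheta$. With $e_i$ the $i$-th coordinate vector, consider
$$
\Psi_t(z)=z+\frac{\gamma(t)}{(A_N(t))_{ii}}\,\phi(z)\,e_i .
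$$
The derivative $\partial_i(\Psi_t)_i$ lies between the positive numbers $(A_{N'})_{ii}/(A_N)_{ii}$ and $(A_{N''})_{ii}/(A_N)_{ii}$. So $\Psi_t$ is bi-Lipschitz, with constants independent of $\eta_N$ and $U_N$. It fixes $U_N^c$, and it moves each point of $U_N$ along a segment contained in $U_N$. Replace $X_t$ by
$$
X_t\circ\Psi_t=X_t+\gamma(t)\,\phi\,e_i. \tag{18}
$$

Let $U_{N'}$ and $U_{N''}$ be the parts of $\{\operatorname{dist}(z,U_N^c)>\eta_N\}$ where the fractional part of $x_i/\eta_N$ lies in $(0,\vartheta)$ and in $(\vartheta,1)$, respectively. On these open sets the new differential equals $A_{N'}$ and $A_{N''}$. As $\eta_N\to0$, their measures tend to $\vartheta|U_N|$ and $(1-\vartheta)|U_N|$.

Do this for the whole tree, choosing the $\eta_N$ successively. The resulting maps have the following properties.

* $X_0=\mathrm{id}$ and $X_b(\mathbb D)=\mathbb D$.
* By the two sides of (18), $X_t$, $X_t^{-1}$ and $\partial_tX_t$ are Lipschitz in space, with constants independent of the $\eta_N$.
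* For each leaf, $DX_t=A_N(t)$ on $U_N$, and $|U_N|$ is as close as we wish to $\pi$ times the weight of $N$. These sets are disjoint.

**Step 4: comparison with the true solution.** Let $v=\partial_tX_t\circ X_t^{-1}$ and $w=2\bar\partial v$. Then $w$ is supported in $D(0,2)$ and is bounded independently of the $\eta_N$. Since $v$ vanishes at infinity, $v=K*w$. So $X$ is the flow of $w$.

On a leaf set $U_N$, with $A_N=[x,y]$, we have $Dv\circ X_t=[\dot x/x,\dot y/y]$. Hence
$$
w(t)\circ X_t=\frac{\dot x}x-\frac{\dot y}y=\frac d{dt}\log r_N=c_N\quad\text{on }U_N .
$$
Define the real datum $g=\sum_{\rm leaves}c_N\chi_{U_N}$. The difference $w(t)\circ X_t-g$ is uniformly bounded and vanishes off $\mathbb D\setminus\bigcup_{\rm leaves}U_N$, a set of arbitrarily small measure.

Let $\omega$ be the solution with datum $g$, and let $\tilde X$ be its flow, so that $\omega(t)\circ\tilde X_t=g$. By (16), Proposition 6(ii) applies to $w$ and $\omega$ on $[0,b]$, with $M$ depending on $n$ but not on the $\eta_N$.

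Let $E$ be the union of the two leaf sets of level $n$. The measure $|X_b(E)|$ is arbitrarily close to
$$
\pi q_n4^n\Big(\frac{k_n}{k_n+1}\cdot\frac1{k_n}+\frac1{k_n+1}\cdot k_n\Big)=\pi4^nq_n\ge\pi c_0 .
$$
For suitably small $\eta_N$, Proposition 6 therefore gives $|\tilde X_b(E)|\ge c_0$ and $\tilde X_b(E)\subset D(0,2)$. Using also (17), we obtain
$$
\|\omega(b)\|_{L^1(D(0,2))}\ge c_0\lambda_n,\qquad I_a(g)\le2\pi\sum_{j\ge0}4^{-j}e^{j+4}=:C_0<\infty .
$$

Finally, $\omega(t,z/r)$ is again a solution, and this rescaling multiplies both integrals by $r^2$. Choose $r\le\frac12$ with $C_0r^2\le\varepsilon$, and then $n$ with $c_0\lambda_nr^2\ge1/\varepsilon$. ∎

### Proof of Theorem 2

(b) Apply Proposition 12 with $a=b/2$ and $\varepsilon\to0$. By (3),
$$
\sup_p\frac{\|g\|_p}{\Lambda(p)\log(ep)}\le\frac1a\sup_p\frac{\varepsilon^{1/p}}{\Lambda(p)}\to0 .
$$

(a) Let $a_n=T(1-2^{-n})$ for $n\ge1$. By Proposition 12, choose $g_n$ with $I_{a_n}(g_n)\le2^{-n}$ whose solution has $L^1(\mathbb D)$ norm greater than $n$ at time $a_{n+1}$. Each $g_k$ is bounded and compactly supported, so
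$$
B_n=\sum_kI_{a_{n+2}}(g_k)<\infty .
$$

There is $R_n>1$ with the following property: if $I_{a_{n+2}}(f)\le B_n$ and $f=g_n$ on $D(0,R_n)$, then the solution with datum $f$ also has $L^1(\mathbb D)$ norm greater than $n$ at time $a_{n+1}$. Otherwise, counterexamples with radii tending to infinity would contradict Theorem 1(d).

Choose pairwise disjoint discs $D(z_n,R_n)$ and put $\omega_0=\sum_ng_n(\cdot-z_n)$. Then $I_{a_{n+2}}(\omega_0)=B_n$ for all $n$, so $T_*(\omega_0)\ge T$ by (6). By translation invariance,
$$
\|\omega(a_{n+1})\|_{L^1(D(z_n,1))}>n .
$$
Thus every $L^p$ norm is unbounded as $t\uparrow T$. Theorem 1(a) now forces $T_*(\omega_0)=T$. ∎

## 6. Proof of Theorem 3

We use radial stretchings that open a cavity at time $T$. On $\mathbb D$ use the coordinate $y=\log(1/|z|)$. For a bounded real function $f(t,y)$, set
$$
\omega=-f(t,y)\,\frac z{\bar z},\qquad v=z\int_0^yf(t,y')\,dy'\quad\text{in }\mathbb D,
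$$
and $\omega=v=0$ outside. Then $v$ is continuous and $2\bar\partial v=\omega$, so $v=K*\omega$. Trajectories are radial and satisfy $\dot y=-\int_0^yf$.

Define
$$
\xi(t,\lambda)=\int_0^\lambda e^{(T-t)s+\sqrt s}\,ds .
$$
Note that $\xi(t,\infty)<\infty$ exactly when $t>T$. For $n\ge1$ and $c\ge0$, let $\omega^{n,c}$ correspond to the function $f$ given by
$$
f(t,\xi(t,\lambda))=\lambda\quad(0<\lambda\le n),\qquad f(t,y)=c\quad(y>\xi(t,n)).
$$
For $\lambda\le n$,
$$
\partial_t\xi(t,\lambda)=-\int_0^\lambda s\,\partial_s\xi(t,s)\,ds=-\int_0^{\xi(t,\lambda)}f(t,y)\,dy .
$$
So the curves $y=\xi(t,\lambda)$ are trajectories, and $\omega^{n,c}$ is constant along its own flow. By Lemma 5(e), it is a bounded weak solution of (1).

We claim that for fixed $c$ these solutions are bounded in $Z$, uniformly in $n$ and $t\ge0$. For $\lambda>c$, the measure $m$ of $\{|\omega^{n,c}(t)|>\lambda\}$ satisfies
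$$
m\le\min\Big\{\pi e^{-2\xi(t,\lambda)},\ 2\pi\int_\lambda^\infty e^{(T-t)s+\sqrt s}\,ds\Big\}.
$$
Let $\lambda$ be large. There are two cases.

* If $t-T\le1/(4\log\lambda)$, integrating over $4\log^2\lambda\le s\le4\log^2\lambda+1$ gives $\xi(t,\lambda)\ge\lambda/e$.
* Otherwise the exponent in the last integral is at most $-s/(8\log\lambda)$ for all $s\ge\lambda$.

In both cases $m\le e^{-\lambda/(9\log\lambda)}$. Since the supports lie in $\overline{\mathbb D}$, the layer-cake formula gives $\|\omega^{n,c}(t)\|_p\le C_c\,p\log(ep)$, which proves the claim.

As $n\to\infty$, $\omega^{n,c}(t)$ converges almost everywhere, and hence in every $L^p$ with $p<\infty$, to a limit $\omega^c(t)$. The uniform bounds let us pass to the limit in the weak formulation. So $\omega^c\in L^\infty(0,\infty;Z)$ solves (1).

For $t\le T$ we have $\xi(t,\infty)=\infty$, so $\omega^c(t)$ does not depend on $c$. In particular, all these solutions have the same datum $\omega_0$. For $t>T$, we have $|\omega^c(t)|=c$ on the disc of radius $e^{-\xi(t,\infty)}>0$, so the solutions are pairwise different.

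Finally, $|\{|\omega_0|>\lambda\}|=\pi e^{-2\xi(0,\lambda)}$ and $\log\xi(0,\lambda)=T\lambda+O(\sqrt\lambda)$. Thus $I_a(\omega_0)$ is finite for $a<T$ and infinite for $a>T$. By (6), $T_*(\omega_0)=T$. ∎
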